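\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\FIM}{\mathbf{FIM}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\lw}{{\textstyle\bigwedge}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
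\DeclareMathOperator{\Proj}{Proj}

\title[Uniform bounds on syzygies]{Uniform bounds on syzygies over degree two\\ twisted commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 13A50, 14M12}

\begin{document}

\begin{abstract}
Consider an equivariant module over the coordinate ring of symmetric matrices, with generators in degree at most $g$ and relations in degree at most $g+2$. We prove that the $p$th term of its minimal free resolution stops changing once the matrices have size $g+p$. This range is optimal for all $g$ and $p$, and is independent of the number of generators. We deduce that, over the three twisted commutative algebras proved noetherian by Nagpal, Sam and Snowden, the degrees of syzygies are bounded by an explicit polynomial in the degrees of a presentation. This is an analog, for the category of matchings, of the Church--Ellenberg theorem on $\FI$-modules. We also show that no linear bound on degrees exists, and that no bound of any kind exists when the algebra is freely generated by an irreducible representation of degree three or more.
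\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A_n=\Sym(\Sym^2 \bC^n)$ be the ring of functions on symmetric $n \times n$ matrices. The syzygies of the determinantal ideals in $A_n$ are known explicitly (see \cite[Chapter~6]{weyman}). The formulas show that the $p$th term of the resolution, written as a sum of Schur functors, is eventually independent of $n$. They also show when this happens: the threshold is linear in $p$ and in the size of the minors.

Nagpal, Sam and Snowden \cite{NSS1} proved that the first of these facts holds for every compatible sequence of finitely generated equivariant $A_n$-modules. They did so by proving that the limit of the rings $A_n$ is noetherian. Their argument gives no threshold, and so it does not say how large a matrix one must look at in order to have seen all the syzygies.

We show here that the second fact also holds in general. The threshold depends only on the degrees of the generators and relations, and we find its exact value.

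\subsection{Statement of results}

We consider the following twisted commutative algebras (tca's):
\begin{displaymath}
A^{\rm sym}=\Sym(\Sym^2 \bC^{\infty}), \qquad A^{\rm alt}=\Sym(\lw^2 \bC^{\infty}), \qquad A^{\rm gen}=\Sym(\bC^{\infty} \otimes \bC^{\infty}).
\end{displaymath}
The group $\GL_{\infty}$ acts on the first two, and $\GL_{\infty} \times \GL_{\infty}$ acts on the third. Modules are equivariant and polynomial, but need not be finitely generated; see \S\ref{ss:defn}. Degree always means degree as a polynomial representation, so the variables have degree two.

For a module $M$ over a tca $A$, put $T_p(M)=\Tor^A_p(M,\bC)$, and let $t_p(M)$ be the supremum of the degrees in which $T_p(M)$ is non-zero. We say that $M$ is {\bf $g$-presented} if $t_0(M) \le g$ and $t_1(M) \le g+2$. Our main theorem is:

\begin{theorem} \label{thm:rows}
Let $M$ be a $g$-presented $A^{\rm sym}$-module. Then every partition occurring in $T_p(M)$ has at most $g+p$ rows. For all $g,p \ge 0$ there is an $M$ for which this number is attained.
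\end{theorem}

A Schur functor is non-zero on $\bC^n$ exactly when its partition has at most $n$ rows. Thus the $p$th term of the resolution of the $A_n$-module $M(\bC^n)$ is independent of $n$ for $n \ge g+p$. For generic matrices we can bound rows and columns at once:

\begin{theorem} \label{thm:square}
Let $M$ be a $g$-presented $A^{\rm gen}$-module. If $\bS_{\lambda} \otimes \bS_{\mu}$ occurs in $T_p(M)$ then $\lambda$ and $\mu$ each have at most $g+p$ rows and at most $g+p$ columns.
\end{theorem}

These theorems lead to bounds on degrees:

\begin{theorem} \label{thm:degree}
Let $M$ be a $g$-presented $A$-module. Then
\begin{displaymath}
t_p(M) \le \begin{cases} \tfrac{1}{2}(g+p+2)^3 & \text{if $A=A^{\rm sym}$ or $A=A^{\rm alt}$,} \\ 2(g+p)^2 & \text{if $A=A^{\rm gen}$.} \end{cases}
\end{displaymath}
\end{theorem}

\begin{corollary} \label{cor:coherent}
Let $A$ be one of the three algebras, and let $M \to M'$ be a map of $A$-modules whose generators and relations have degree at most $r$. Then the kernel, image and cokernel have generators and relations of degree at most $\frac{1}{2}(r+5)^3$.
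\end{corollary}

Our last theorem describes the limits of this kind of uniformity.

\begin{theorem} \label{thm:limits}
\leavevmode
\begin{enumerate}
\item[(a)] Over each of the three algebras, and for each $k \ge 2$, there is a finitely presented module $M$ with $t_0(M)=0$, $t_1(M) \le 2k$ and $t_2(M) \ge 2k(\log k-1)$.
\item[(b)] Let $W$ be a finite length polynomial representation of $\GL_{\infty}$ with no invariants. Suppose that $t_2(M)$ is bounded by a function of $t_0(M)$ and $t_1(M)$, as $M$ ranges over finitely presented $\Sym(W)$-modules. Then $W$ is one of
\begin{displaymath}
0, \qquad \bC^{\infty}, \qquad \Sym^2 \bC^{\infty}, \qquad \lw^2 \bC^{\infty}, \qquad \bC^{\infty} \oplus \lw^2 \bC^{\infty}.
\end{displaymath}
\end{enumerate}
\end{theorem}

The case $W=\bC^{\infty}$ does have such a bound, by \cite{CE}. Thus, for irreducible $W$ of positive degree, a uniform bound exists if and only if $W$ has degree one or two.

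\begin{remark}
Modules over $A^{\rm sym}$ are equivalent to complex representations of the category $\FIM$, whose morphisms are injections of finite sets together with a perfect matching on the complement of the image \cite[\S 1.1]{NSS1}. Degree corresponds to cardinality, and Schur functors correspond to Specht modules. Theorems~\ref{thm:rows} and~\ref{thm:degree} therefore bound the homology of an $\FIM$-module in terms of its presentation.
\end{remark}

\subsection{Motivation}

There are three reasons to want more than noetherianity.
\begin{itemize}
\item In representation stability, noetherianity shows that a stable range exists, while a bound such as Corollary~\ref{cor:coherent} allows one to carry an explicit range through a spectral sequence. Such a bound also applies when the individual terms are infinite dimensional, and noetherianity does not.
\item Resolutions become computable. By Theorem~\ref{thm:rows}, the first $p$ steps of the resolution of a finitely presented $A^{\rm sym}$-module can be read off from an ordinary resolution over the polynomial ring $A_{g+p}$. The Gr\"obner approach proposed in \cite[\S 5]{NSS1} cannot supply this, since Laudone \cite{laudone} showed that the relevant poset is not noetherian.
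\item It is observed in \cite[\S 4.3]{NSS1} that a direct proof of coherence would replace the hardest step in the proof of noetherianity, but that none was known. Corollary~\ref{cor:coherent} provides one. We do not use the noetherianity of any tca.
\end{itemize}

\subsection{Connection to previous work}

The model for our results is the theorem of Church and Ellenberg \cite{CE}: an $\FI$-module satisfies $t_p \le t_0+t_1+p-1$ for $p \ge 1$. Sam and Snowden \cite{SSreg} treated the tca with $d$ generators of degree one, where a presentation is no longer enough and one needs a number of terms of the resolution depending on $d$. In degree two, precise information is available for ideals, which are classified by partitions: see Raicu--Weyman \cite{RW} for syzygies and Raicu \cite{raicu} for regularity. We know of no earlier bound that applies to arbitrary modules.

Our proof uses several ideas from elsewhere. Splitting off a few basis vectors, and then using the group to eliminate variables, is the central step in Draisma's proof of topological noetherianity \cite{draisma}. Computing syzygies from a Koszul complex on a homogeneous space by means of Bott's theorem is the method of Kempf, Lascoux and Weyman \cite{weyman}. Multiplication by highest weight vectors, used in \S\ref{ss:gaps}, is a standard device for multiplicity-free algebras. What is new is an induction on the size of the matrix in which these ingredients fit together with no loss in the constant.

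\subsection{Outline of proof}

Transpose duality turns Theorem~\ref{thm:rows} into a bound on the length of the first row of the partitions in $T_p(M)$, for modules over $A^{\rm alt}$. We prove this for skew-symmetric matrices of each finite size, by induction on the size. Fix a basis vector $e$, and grade everything by the weight of $e$. The variables of positive weight are the entries of one row of the matrix. It suffices to show that $M$ has Castelnuovo--Mumford regularity at most $g$ with respect to these variables. There are three steps.
\begin{enumerate}
\item Where the row is non-zero, the form splits off a hyperbolic plane. Restricting $M$ to the forms on the complement gives a module $M^{\flat}$ on smaller matrices. The torus of the hyperbolic plane acts on $M^{\flat}$, and the part of weight $w$ is $(g-|w|)$-presented.
\item The syzygies of $M^{\flat}$ are the fibers of homogeneous bundles on the projective space of rows. A syzygy of torus weight $w$ gives a bundle twisted by $\cO(w)$. This can raise the regularity of the bundle by $|w|$, which is exactly the amount saved in step~(1). Bott's theorem then bounds the local cohomology groups $\rH^i$ of $M$ for $i \ge 2$.
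\item The groups $\rH^0$ and $\rH^1$ are bounded by applying step~(2) to the first two syzygy modules of $M$.
\end{enumerate}
The same argument handles generic matrices. For $A^{\rm sym}$ a separate argument bounds the differences between consecutive rows, and this gives the cubic bound on degrees.

\subsection{Open questions}

Several things are not settled here.
\begin{enumerate}
\item Theorem~\ref{thm:rows} is sharp, but we do not claim that Theorem~\ref{thm:degree} is. For relations of degree $r$, the largest possible $t_2$ lies between a multiple of $r \log r$ and a multiple of $r^2$ or $r^3$. What is its true order?
\item For $A^{\rm alt}$ we obtain only the quadratic bound $(g+p)(g+p+3)$ on the number of rows. Is there a linear bound?
\item Our induction does not cover the exterior algebras on $\Sym^2 \bC^{\infty}$ and $\lw^2 \bC^{\infty}$, which are noetherian by \cite{NSS2}. The first of these governs secondary stability for configuration spaces \cite{MW}, so uniform bounds for it would be valuable.
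\item Does $\Sym(\bC^{\infty} \oplus \lw^2 \bC^{\infty})$ admit uniform bounds? This is the only case left open by Theorem~\ref{thm:limits}(b).
\end{enumerate}

\subsection{Outline of paper}

In \S\ref{sec:prelim} we fix definitions and record two standard lemmas on regularity. In \S\ref{sec:row} we carry out the induction described above. We deduce Theorems~\ref{thm:rows}--\ref{thm:degree} and Corollary~\ref{cor:coherent} in \S\ref{sec:proof}, and prove Theorem~\ref{thm:limits} in \S\ref{sec:limits}.

\section{Generalities on syzygies} \label{sec:prelim}

\subsection{Definitions} \label{ss:defn}

We work over $\bC$ and refer to \cite{expos} for background. A {\bf polynomial representation} of $\GL(V)$, where $V$ is finite dimensional or $V=\bC^{\infty}$, is a direct sum of Schur functors $\bS_{\lambda}(V)$. The summand $\bS_{\lambda}(V)$ has {\bf degree} $|\lambda|$. For a product of two general linear groups the summands are $\bS_{\lambda}(V_1) \otimes \bS_{\mu}(V_2)$, of degree $|\lambda|+|\mu|$. The largest weight of a basis vector $e \in V$ in $\bS_{\lambda}(V)$ is the length $\lambda_1$ of the first row.

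Let $A=\Sym(W)$, where $W$ is a polynomial representation with no invariants, and let $A_+$ be the ideal generated by $W$. An {\bf $A$-module} is a polynomial representation with a compatible module structure over the ring $A$. A module of the form $A \otimes E$, with $E$ polynomial, is called {\bf free}. The representation $T_p(M)$ is the $p$th homology of the Koszul complex $M \otimes \lw^{\bullet} W$. By complete reducibility, $M$ has a minimal free resolution whose $p$th term is $A \otimes T_p(M)$. Thus $M$ is $g$-presented if and only if it is the cokernel of a map $A \otimes E_1 \to A \otimes E_0$, where $E_0$ has degree $\le g$ and $E_1$ has degree $\le g+2$. We allow $g$ to be any integer; if $g<0$ then $M=0$.

These definitions make sense in both finite and infinite dimension. A polynomial representation of $\GL_{\infty}$ can be evaluated on $\bC^n$. Evaluation is exact and compatible with tensor products, so it takes $g$-presented modules to $g$-presented modules, and
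\begin{displaymath}
T_p(M)(\bC^n)=T_p(M(\bC^n)).
\end{displaymath}

\subsection{Transpose duality} \label{ss:transp}

There is an autoequivalence of the category of polynomial representations of $\GL_{\infty}$ that takes $\bS_{\lambda}$ to $\bS_{\lambda^{\dagger}}$, where $\lambda^{\dagger}$ is the transposed partition. It is compatible with tensor products, and changes the symmetry by the sign rule \cite[\S 7.4]{expos}. It identifies $A^{\rm sym}$-modules with $A^{\rm alt}$-modules. Applied to both factors, it takes $A^{\rm gen}$-modules to $A^{\rm gen}$-modules. It preserves degrees and commutes with $T_p$.

\subsection{Regularity}

Let $U$ and $W_0$ be finite dimensional vector spaces. Put $A_0=\Sym(W_0)$ and $A=\Sym(U) \otimes A_0$, graded by giving $U$ weight~1 and $W_0$ weight~0. For a graded module $L$ over this ring, let $\rH^i_U(L)$ denote local cohomology with respect to the ideal generated by $U$. We say that $L$ is {\bf $b$-regular} if
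\begin{displaymath}
\rH^i_U(L)_j=0 \qquad \text{whenever $i+j>b$.}
\end{displaymath}
A free module whose generators have weight $\le b$ is $b$-regular. Indeed, its local cohomology is concentrated in $i=\dim U$ and in weights $\le b-\dim U$.

\begin{lemma} \label{lem:tor}
If $L$ is $b$-regular then $\Tor_p^A(L,\bC)$ has weights $\le b+p$.
\end{lemma}

\begin{proof}
Let $K=L \otimes \lw^{\bullet} U$ be the Koszul complex on $U$. It becomes exact after inverting any non-zero element of $U$. It is therefore quasi-isomorphic to its tensor product with the \v{C}ech complex that computes $\rH^{\bullet}_U$. It follows that $\rH_q(K)$ has a finite filtration by subquotients of the spaces $\rH^i_U(L) \otimes \lw^{q+i} U$, and so has weights $\le b+q$. Finally, $\Tor_p^A(L,\bC)$ has a finite filtration by subquotients of the spaces $\rH_q(K) \otimes \lw^{p-q} W_0$ with $q \le p$.
\end{proof}

Suppose $U \ne 0$. Let $\bP=\Proj \Sym(U)$, with tautological sequence
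\begin{displaymath}
0 \to \cR \to U \otimes \cO \to \cO(1) \to 0.
\end{displaymath}

\begin{lemma} \label{lem:bott}
If $k \ge 1$ and $j+k \ge \mu_1$ then $\rH^k(\bP, \bS_{\mu}(\cR)(j))=0$.
\end{lemma}

\begin{proof}
We apply Bott's algorithm \cite[\S 4.1]{weyman} to the weight $(j,\mu_1,\mu_2,\ldots)$. There is cohomology in degree $k$ only if the first entry moves past $\mu_1,\ldots,\mu_k$, increasing by one at each step. The last of these steps requires $j+k-1 \le \mu_k-2$. Hence $j+k<\mu_k \le \mu_1$.
\end{proof}

\section{Regularity along one row} \label{sec:row}

\subsection{The main result of this section}

All vector spaces underlying the groups in this section are finite dimensional. We treat two cases together.
\begin{itemize}
\item In the {\bf alternating case}, $G=\GL(V)$ and $W=\lw^2 V$. We choose a decomposition $V=\bC e \oplus H$, and put $U=H$ and $W_0=\lw^2 H$.
\item In the {\bf generic case}, $G=\GL(V_1) \times \GL(V_2)$ and $W=V_1 \otimes V_2$. We choose a decomposition $V_1=\bC e \oplus H$, and put $U=V_2$ and $W_0=H \otimes V_2$.
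\end{itemize}
Let $A=\Sym(W)$, and write $x(v,v')$ for the generator $v \wedge v'$ or $v \otimes v'$. We grade $A$ and its modules by the weight of $e$. The variables $x(e,u)$ with $u \in U$ have weight~1, and we identify their span with $U$. The remaining variables span $W_0$ and have weight~0. We are thus in the setting of Lemma~\ref{lem:tor}.

\begin{theorem} \label{thm:reg}
Let $M$ be a $g$-presented $A$-module. Then:
\begin{enumerate}
\item[(a)] $M$ is $g$-regular, for every choice of $e$ and $H$.
\item[(b)] Every partition occurring in $T_p(M)$ has first row of length at most $g+p$. In the generic case this holds for both factors of $G$.
\end{enumerate}
\end{theorem}

Part (b) follows from (a) and Lemma~\ref{lem:tor}, after interchanging $V_1$ and $V_2$ if necessary. (If the space in question is zero, the partition is empty and there is nothing to prove.) We will deduce (a) from (b) in smaller dimension. Until \S\ref{ss:induction} we assume $U \ne 0$.

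\subsection{The slice functor}

Choose a decomposition $U=\bC f \oplus R$. In the alternating case put
\begin{displaymath}
H^{\flat}=R, \qquad W^{\flat}=\lw^2 R, \qquad G^{\flat}=\GL(R),
\end{displaymath}
and in the generic case put
\begin{displaymath}
H^{\flat}=H, \qquad W^{\flat}=H \otimes R, \qquad G^{\flat}=\GL(H) \times \GL(R).
\end{displaymath}
In both cases $W_0=W^{\flat} \oplus Y$, where $Y$ is the span of the $x(v,f)$ with $v \in H^{\flat}$. The algebra $A^{\flat}=\Sym(W^{\flat})$ is of the same kind as $A$, in smaller dimension.

Let $\fa$ be the ideal of the ring $A$ generated by $x(e,f)-1$ and the $x(e,u)$ with $u \in R$. Then $A/\fa=A_0=A^{\flat} \otimes \Sym(Y)$. For an $A$-module $L$, define its {\bf slice} to be
\begin{displaymath}
L^{\flat}=L/(\fa L+YL).
\end{displaymath}
This is an $A^{\flat}$-module. Let $\tau \colon \Gm \to G$ be the one-parameter subgroup given by
\begin{displaymath}
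\tau(t)e=t^{-1}e, \qquad \tau(t)f=tf,
\end{displaymath}
and acting trivially on $H^{\flat}$ and $R$. It commutes with $G^{\flat}$, preserves $\fa$ and $Y$, and acts trivially on $A^{\flat}$. Hence $L^{\flat}$ is the direct sum of the $A^{\flat}$-modules $L^{\flat}_w$ on which $\tau$ has weight $w$.

\begin{lemma} \label{lem:budget}
Let $E$ be a polynomial representation of $G$ of degree $\le D$. The part of $E$ of $\tau$-weight $w$ is a polynomial representation of $G^{\flat}$ of degree $\le D-|w|$. Consequently, if $M$ is $g$-presented then $M^{\flat}_w$ is $(g-|w|)$-presented.
\end{lemma}

\begin{proof}
A vector of weight $a$ in $e$ and weight $a'$ in $f$ has $\tau$-weight $a'-a$, and has degree at most $D-a-a'$ for $G^{\flat}$. Since $a,a' \ge 0$, we have $a+a' \ge |a'-a|$. For the second statement, note that the slice functor is right exact and takes $A \otimes E$ to $A^{\flat} \otimes E$.
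\end{proof}

Now let $L$ be a finitely generated $A$-module. It determines a quasi-coherent sheaf $\wt{L}$ on $\bP=\Proj \Sym(U)$ with an action of $A_0$. This sheaf is equivariant for the group $G_0 \subset G$ that fixes $e$ and preserves $H$, and $G_0$ acts transitively on $\bP$. Define
\begin{displaymath}
\cT_p(L)=\rH_p(\wt{L} \otimes \lw^{\bullet} W_0).
\end{displaymath}
This is a coherent $G_0$-equivariant sheaf, and so a homogeneous vector bundle. Let $o \in \bP$ be the point where $f$ is non-zero and $R$ vanishes. The fiber of $\cR$ at $o$ is $R$. The stabilizer of $o$ in $G_0$ has Levi subgroup $G^{\flat} \times \Gm$, where $\Gm$ scales $f$.

\begin{proposition} \label{prop:slice}
The functor $L \mapsto L^{\flat}$ is exact on finitely generated modules. The fiber of $\cT_p(L)$ at $o$ is isomorphic to $T_p(L^{\flat})$ as a representation of $G^{\flat} \times \Gm$, where $\Gm$ acts on $T_p(L^{\flat})$ through $\tau$.
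\end{proposition}

\begin{proof}
The fiber of $\wt{L}$ at $o$ is $L/\fa L$. It is a quotient of the weight zero part of $L[1/x(e,f)]$, on which scaling $e$ has no effect. Scaling $f$ therefore acts on it as $\tau$ does. Taking the fiber at $o$ is exact on equivariant quasi-coherent sheaves, since $\bP$ is homogeneous. Thus $L \mapsto L/\fa L$ is exact, and the fiber of $\cT_p(L)$ is $\Tor_p^{A_0}(L/\fa L,\bC)$.

Consider the subgroup $\Hom(H^{\flat},\bC)$ of $G$, where $c$ acts by $v \mapsto v+c(v)e$ for $v \in H^{\flat}$ and fixes the remaining basis vectors. It fixes each $x(e,u)$; in the alternating case this uses $x(e,e)=0$. So it acts on $A/\fa$ and on $L/\fa L$. Modulo $\fa$, it fixes $W^{\flat}$ and takes $x(v,f)$ to $x(v,f)+c(v)$. In other words, it acts on $A_0=A^{\flat} \otimes \Sym(Y)$ as the full group of translations in the variables $Y$. A module that is equivariant for these translations is pulled back from the locus $Y=0$, so
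\begin{displaymath}
L/\fa L \cong L^{\flat} \otimes \Sym(Y).
\end{displaymath}
In particular $L/\fa L$ is flat over $\Sym(Y)$. This proves that the slice functor is exact. It also shows that the natural map $\Tor_p^{A_0}(L/\fa L,\bC) \to \Tor_p^{A^{\flat}}(L^{\flat},\bC)$ is an isomorphism.
\end{proof}

\subsection{From the slice to local cohomology}

Let $E$ be a representation of $G^{\flat} \times \Gm$ that is polynomial for $G^{\flat}$. We say that $E$ has {\bf height $\le b$} if $\mu_1-w \le b$ whenever $\bS_{\mu}(R)$ occurs in the weight $w$ part of $E$. In the generic case we ignore the action of $\GL(H)$ here. This condition passes to subquotients and extensions. By Lemma~\ref{lem:budget}, a polynomial representation of $G$ of degree $\le D$ has height $\le D$.

\begin{proposition} \label{prop:higher}
Let $L$ be a finitely generated $A$-module such that $T_p(L^{\flat})$ has height $\le b+p$ for all $p \ge 0$. Then $\rH^i_U(L)_j=0$ whenever $i \ge 2$ and $i+j>b$.
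\end{proposition}

\begin{proof}
By Proposition~\ref{prop:slice}, the bundle $\cT_p(L)$ has a finite filtration whose quotients are bundles $\bS_{\mu}(\cR)(w)$ with $\mu_1-w \le b+p$. Lemma~\ref{lem:bott} gives
\begin{equation} \label{eq:vanish}
\rH^q(\bP,\cT_p(L)(j))=0 \qquad \text{if $q \ge 1$ and $j+q \ge b+p$.}
\end{equation}
For $i \ge 2$ we have $\rH^i_U(L)_j=\rH^{i-1}(\bP,\wt{L}(j))$. Fix $j$, and suppose that $\wt{L}(j)$ has some higher cohomology. Let $k \ge 1$ be the largest integer with $\rH^k(\bP,\wt{L}(j)) \ne 0$. It suffices to show that $j+k<b$.

Let $\mathbf{H}^{\bullet}$ be the hypercohomology of the bounded complex $\wt{L}(j) \otimes \lw^{\bullet} W_0$, whose $p$th term is placed in cohomological degree $-p$. There are two spectral sequences
\begin{displaymath}
\Tor^{A_0}_p(\rH^q(\bP,\wt{L}(j)),\bC) \implies \mathbf{H}^{q-p}, \qquad \rH^q(\bP,\cT_p(L)(j)) \implies \mathbf{H}^{q-p}.
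\end{displaymath}
By the maximality of $k$, the first gives $\mathbf{H}^k=\rH^k(\bP,\wt{L}(j)) \otimes_{A_0} \bC$. The $A_0$-module $\rH^k(\bP,\wt{L}(j))$ is non-zero and finitely generated, and it is graded by degree. So $\mathbf{H}^k \ne 0$ by Nakayama's lemma. The second spectral sequence now shows that $\rH^{k+p}(\bP,\cT_p(L)(j)) \ne 0$ for some $p \ge 0$. By \eqref{eq:vanish} we have $j+k+p<b+p$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reg}} \label{ss:induction}

We proceed by induction on $\dim V$ in the alternating case, and on $\dim V_1+\dim V_2$ in the generic case. It remains to prove (a). A $g$-presented module is a filtered colimit of finitely generated $g$-presented modules, and local cohomology commutes with filtered colimits. We may therefore assume that $M$ is finitely generated. If $U=0$ then $A=\bC$ and $M$ is a representation of degree $\le g$, which is $g$-regular. Assume now that $U \ne 0$.

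Take a minimal presentation, and write it as two exact sequences
\begin{displaymath}
0 \to N \to P_0 \to M \to 0, \qquad 0 \to Z \to P_1 \to N \to 0,
\end{displaymath}
with $P_i=A \otimes E_i$. Here $E_0$ has degree $\le g$ and $E_1$ has degree $\le g+2$. The modules $N$ and $Z$ are finitely generated, as $A$ is a polynomial ring in finitely many variables.

\begin{lemma} \label{lem:free}
The module $P_0$ is $g$-regular, and $P_1$ is $(g+1)$-regular.
\end{lemma}

\begin{proof}
The weights of $e$ in $E_0$ are at most $g$. By minimality, $E_1$ embeds in $A_+ \otimes E_0$. Each variable has degree two and weight at most one. So an element of $\Sym^k(W) \otimes E_0$ of degree $\le g+2$ has weight at most $k+(g+2-2k)$, and this is at most $g+1$ for $k \ge 1$.
\end{proof}

\begin{lemma} \label{lem:heights}
For all $p \ge 0$, the representations $T_p(M^{\flat})$, $T_p(N^{\flat})$ and $T_p(Z^{\flat})$ have height at most $g+p$, $g+1+p$ and $g+2+p$ respectively.
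\end{lemma}

\begin{proof}
By Lemma~\ref{lem:budget}, $M^{\flat}_w$ is $(g-|w|)$-presented. By part (b) of the theorem for $A^{\flat}$, any $\bS_{\mu}(R)$ occurring in $T_p(M^{\flat}_w)$ satisfies $\mu_1 \le g-|w|+p$. Hence $\mu_1-w \le g+p$, which is the first claim.

The slice functor is exact, so there are exact sequences
\begin{displaymath}
T_{p+1}(M^{\flat}) \to T_p(N^{\flat}) \to T_p(P_0^{\flat}), \qquad T_{p+1}(N^{\flat}) \to T_p(Z^{\flat}) \to T_p(P_1^{\flat}).
\end{displaymath}
The terms on the right vanish for $p>0$. For $p=0$ they are $E_0$ and $E_1$, which have height at most $g$ and $g+2$. The other two claims follow in turn.
\end{proof}

We can now show that $\rH^i_U(M)_j=0$ whenever $i+j>g$. For $i \ge 2$, this follows from Lemma~\ref{lem:heights} and Proposition~\ref{prop:higher}. Applied to $N$ and $Z$, the same two results give
\begin{equation} \label{eq:NZ}
\rH^2_U(N)_j=0 \quad \text{for $j \ge g$}, \qquad \rH^2_U(Z)_j=0 \quad \text{for $j>g$}.
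\end{equation}
For $i=1$, consider the exact sequence
\begin{displaymath}
\rH^1_U(P_0)_j \to \rH^1_U(M)_j \to \rH^2_U(N)_j.
\end{displaymath}
When $j \ge g$, the outer terms vanish by Lemma~\ref{lem:free} and \eqref{eq:NZ}. For $i=0$, consider the exact sequences
\begin{displaymath}
\rH^0_U(P_0)_j \to \rH^0_U(M)_j \to \rH^1_U(N)_j, \qquad \rH^1_U(P_1)_j \to \rH^1_U(N)_j \to \rH^2_U(Z)_j.
\end{displaymath}
When $j>g$, the groups $\rH^0_U(P_0)_j$ and $\rH^1_U(P_1)_j$ vanish by Lemma~\ref{lem:free}, and $\rH^2_U(Z)_j$ vanishes by \eqref{eq:NZ}. Hence $\rH^0_U(M)_j=0$. Thus $M$ is $g$-regular, and Theorem~\ref{thm:reg} is proved. \qed

\section{Proof of the main theorems} \label{sec:proof}

\subsection{Rows and columns}

We now return to $\GL_{\infty}$.

\begin{proof}[Proof of Theorem~\ref{thm:rows}]
Let $M^{\dagger}$ be the transpose of $M$, which is a $g$-presented $A^{\rm alt}$-module. If $\lambda$ occurs in $T_p(M)$ then $\lambda^{\dagger}$ occurs in $T_p(M^{\dagger}(\bC^n))$ for $n$ large. By Theorem~\ref{thm:reg}(b), its first row has length at most $g+p$. So $\lambda$ has at most $g+p$ rows.

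To see that the bound is attained, let $M=\lw^g \bC^{\infty}$, with $A_+$ acting by zero. Then
\begin{displaymath}
T_p(M)=\lw^g \bC^{\infty} \otimes \lw^p(\Sym^2 \bC^{\infty}),
\end{displaymath}
so $M$ is $g$-presented. For $p \ge 1$ the second factor contains the highest weight vector $e_1e_1 \wedge e_1e_2 \wedge \cdots \wedge e_1e_p$, whose weight has $p$ rows. By Pieri's rule, $T_p(M)$ contains a partition with $g+p$ rows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Evaluate on $(\bC^n,\bC^n)$ with $n$ large. Theorem~\ref{thm:reg}(b) for $M$ bounds the number of columns of $\lambda$ and of $\mu$. The same result for the transpose of $M$ bounds the number of rows.
\end{proof}

Part (a) of Theorem~\ref{thm:reg} also controls torsion.

\begin{corollary} \label{cor:torsion}
Let $M$ be a $g$-presented $A^{\rm gen}$-module. The submodule of elements killed by a power of $A_+$ is concentrated in degrees $\le 2g^2$.
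\end{corollary}

\begin{proof}
After evaluation in finite dimension, this submodule lies in $\rH^0_U(M)$. So the weights of $e$ in it are at most $g$. This applies to both factors of the group, and also to the transpose. Each partition that occurs therefore fits in a $g \times g$ square.
\end{proof}

Example~\ref{ex:square} shows that Corollary~\ref{cor:torsion} is sharp up to a constant factor.

\subsection{Gaps between rows} \label{ss:gaps}

In this subsection $n \ge 1$, $W=\Sym^2 \bC^n$ and $A=\Sym(W)$. We have $A=\bigoplus \bS_{\nu}(\bC^n)$, where $\nu$ ranges over the partitions with at most $n$ rows, all of even length \cite[\S I.5, Example~5]{macdonald}. For $1 \le k \le n$, let $\delta_k \in A$ be the upper left $k \times k$ minor. It is a highest weight vector of weight $\omega_k=(2^k)$. For a representation $L$, write $L[\lambda]$ for its space of highest weight vectors of weight $\lambda$. We put $\lambda_{n+1}=0$.

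\begin{lemma} \label{lem:delta}
Let $E$ be a polynomial representation of $\GL_n$ whose partitions have first row of length $\le b$. If $\lambda_k-\lambda_{k+1} \ge b+2$ then multiplication by $\delta_k$ is a bijection
\begin{displaymath}
(A \otimes E)[\lambda-\omega_k] \to (A \otimes E)[\lambda].
\end{displaymath}
\end{lemma}

\begin{proof}
We may assume $E=\bS_{\mu}(\bC^n)$. The map is injective since $A$ is a domain. The dimension of the target is the sum of the Littlewood--Richardson coefficients $c^{\lambda}_{\nu,\mu}$ over partitions $\nu$ with even rows. Suppose $c^{\lambda}_{\nu,\mu} \ne 0$. Then $\lambda-\nu$ is a weight of $E$, so
\begin{displaymath}
\nu_k-2 \ge \lambda_k-b-2 \ge \lambda_{k+1} \ge \nu_{k+1}.
\end{displaymath}
Thus $\nu-\omega_k$ is again a partition with even rows. Moreover, the first $k$ rows of the skew diagram $\lambda/\nu$ share no column with the remaining rows, and this is still true after moving them two places to the left. The diagrams $\lambda/\nu$ and $(\lambda-\omega_k)/(\nu-\omega_k)$ therefore have the same skew Schur function, and $c^{\lambda}_{\nu,\mu}=c^{\lambda-\omega_k}_{\nu-\omega_k,\mu}$. So the dimension of the target is at most that of the source.
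\end{proof}

\begin{proposition} \label{prop:gaps}
Let $M$ be a $g$-presented $A$-module. If $\lambda$ occurs in $T_p(M)$ then $\lambda_k-\lambda_{k+1} \le g+p+3$ for all $1 \le k \le n$.
\end{proposition}

\begin{proof}
Suppose that $\lambda_k-\lambda_{k+1} \ge g+p+4$. Choose a presentation $A \otimes E_1 \to A \otimes E_0$ of $M$, with $E_0$ and $E_1$ of degrees $\le g$ and $\le g+2$. Put $K_q=M \otimes \lw^q W$. The partitions in $\lw^q W$ have first row of length $\le q+1$. Hence those in $E_0 \otimes \lw^p W$ and in $E_1 \otimes \lw^{p-1} W$ have first row of length $\le g+p+2$, and Lemma~\ref{lem:delta} applies to both.

From the first of these, $\delta_k \colon K_p[\lambda-\omega_k] \to K_p[\lambda]$ is surjective. We claim that $\delta_k$ is injective on $K_{p-1}[\lambda-\omega_k]$. Let $\varphi$ be the presentation map tensored with $\lw^{p-1}W$. Lift an element of the kernel to a highest weight vector $y \in A \otimes E_0 \otimes \lw^{p-1} W$. Then $\delta_k y=\varphi(z)$ for some $z \in (A \otimes E_1 \otimes \lw^{p-1} W)[\lambda]$. By the lemma we can write $z=\delta_k z'$. Then $y=\varphi(z')$, which proves the claim.

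Now let $c \in K_p[\lambda]$ be a cycle in the Koszul complex, and write $c=\delta_k c'$. By the claim, $c'$ is a cycle. Since $A_+$ annihilates Koszul homology, $c$ is a boundary. Thus $\lambda$ does not occur in $T_p(M)$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The bound for $A^{\rm gen}$ is immediate from Theorem~\ref{thm:square}. By transpose duality, it remains to treat $A^{\rm sym}$. Put $n=g+p$, and let $\lambda$ be a non-empty partition occurring in $T_p(M)$. By Theorem~\ref{thm:rows}, it occurs in $T_p(M(\bC^n))$. Proposition~\ref{prop:gaps} gives $\lambda_1 \le n(n+3)$ and
\begin{displaymath}
|\lambda|=\sum_{k=1}^n k(\lambda_k-\lambda_{k+1}) \le \tfrac{1}{2}n(n+1)(n+3) \le \tfrac{1}{2}(n+2)^3. \qedhere
\end{displaymath}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coherent}]
Let $K$, $I$ and $C$ be the kernel, image and cokernel. The modules $M$, $M'$ and $C$ have generators and relations of degree $\le r$, and in particular are $r$-presented. The long exact sequences for $\Tor$ give
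\begin{displaymath}
t_p(I) \le \max(t_p(M'),t_{p+1}(C)), \qquad t_p(K) \le \max(t_p(M),t_{p+1}(I)).
\end{displaymath}
So $t_0$ and $t_1$ of $K$ and $I$ are bounded by the largest of the numbers $t_p(M)$, $t_p(M')$ and $t_p(C)$ with $p \le 3$. Now apply Theorem~\ref{thm:degree}, noting that $2(r+3)^2 \le \frac{1}{2}(r+5)^3$.
\end{proof}

If $M$ is finitely generated then $T_p(M)$ has finite length in each degree. The corollary therefore shows that the kernel of a map of finitely presented modules is finitely presented.

\section{The limits of uniformity} \label{sec:limits}

\subsection{Superlinear growth}

Let $A$ be one of the three algebras. Then $A$ is a multiplicity-free sum of irreducible representations $E_{\lambda}$, indexed by partitions, where $E_{\lambda}$ has degree $2|\lambda|$. The ideal $I_{\lambda}$ generated by $E_{\lambda}$ is the sum of the $E_{\mu}$ with $\lambda \subseteq \mu$. These facts are due to Abeasis, Abeasis--Del Fra and De Concini--Eisenbud--Procesi; see \cite[\S 4.1]{NSS1}.

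We will use the following observation twice. If $Z$ is the kernel of a map $P_1 \to P_0$ of free modules with cokernel $M$, then there is an exact sequence
\begin{equation} \label{eq:t2}
0 \to T_2(M) \to T_0(Z) \to T_0(P_1).
\end{equation}
So a minimal generator of $Z$ of degree greater than $t_0(P_1)$ gives a class in $T_2(M)$.

\begin{proof}[Proof of Theorem~\ref{thm:limits}(a)]
For $1 \le a \le k$, let $\rho_a$ be the rectangle with $a$ rows of length $\lfloor k/a \rfloor$. Let $\lambda$ be the union of these rectangles. Then
\begin{displaymath}
|\lambda|=\sum_{a=1}^k \lfloor k/a \rfloor > \max(k,\ k \log k-k).
\end{displaymath}
Choose vectors $v_1,\ldots,v_k$ spanning $\bC^{k-1}$ with $v_1+\cdots+v_k=0$, and let the group act trivially on $\bC^{k-1}$. Consider the composition
\begin{displaymath}
\bigoplus_{a=1}^k A \otimes E_{\rho_a} \longrightarrow \bigoplus_{a=1}^k I_{\rho_a} \longrightarrow A \otimes \bC^{k-1},
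\end{displaymath}
where the second map is $(h_a) \mapsto \sum h_av_a$. Let $Z$ be its kernel and $M$ its cokernel. We have $t_0(M)=0$ and $t_1(M) \le 2k$. The first map is surjective, so $Z$ surjects onto the kernel of the second. That kernel consists of the tuples whose entries are all equal, and is thus isomorphic to $\bigcap_a I_{\rho_a}=I_{\lambda}$. Hence $Z$ has a minimal generator of degree $2|\lambda|>2k$. By \eqref{eq:t2}, $t_2(M) \ge 2|\lambda|$.
\end{proof}

\begin{example} \label{ex:square}
Let $A=A^{\rm gen}$ and $M=A/(I_{(k+1)}+I_{(1^{k+1})})$. This module is $g$-presented with $g=2k$. It is the sum of the $E_{\lambda}$ for which $\lambda$ fits in a $k \times k$ square. It is therefore killed by a power of $A_+$, and it is non-zero in degree $2k^2=g^2/2$.
\end{example}

\subsection{Algebras with no uniform bound}

\begin{lemma} \label{lem:pencil}
Let $A=\Sym(W)$. Suppose that for some $n$ the ring $A(\bC^n)$ contains two linearly independent homogeneous $\SL_n$-invariants $\varphi$ and $\psi$ of the same degree $D$. Then for every $s>D$ there is a finitely presented $A$-module $M$ with $t_0(M)=0$, $t_1(M) \le D$ and $t_2(M) \ge s$.
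\end{lemma}

\begin{proof}
We have $D=kn$ for some $k \ge 1$, and each of $\varphi$ and $\psi$ spans a copy of $\det^k$. Put $E=\bS_{(k^n)}(\bC^{\infty})$, so that $E(\bC^n)=\det^k$. The two invariants extend to equivariant maps $\varphi,\psi \colon E \to A$. Let $M$ be the cokernel of the map
\begin{displaymath}
(A \otimes E)^{\oplus (s+1)} \to A^{\oplus s}, \qquad (a_0,\ldots,a_s) \mapsto (\varphi a_{i-1}+\psi a_i)_{1 \le i \le s}.
\end{displaymath}
Evaluate on $\bC^n$, so that the $a_i$ are polynomials. The kernel is non-zero, by counting ranks. Write $\varphi/\psi=\varphi_0/\psi_0$ in lowest terms; then $\psi_0$ is homogeneous of positive degree. A non-zero element of the kernel has $a_0 \ne 0$ and $a_s=(-\varphi_0/\psi_0)^s a_0$. So $\psi_0^s$ divides $a_0$. The kernel therefore lies in degrees $\ge s$, and \eqref{eq:t2} gives $t_2(M) \ge s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(b)]
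Suppose $W$ is not in the list. We verify the hypothesis of Lemma~\ref{lem:pencil}. It suffices to find two algebraically independent homogeneous invariants, since suitable powers of them have the same degree. One of the following cases occurs.

First, $W$ may contain two summands, each isomorphic to $\bC^{\infty}$ or $\Sym^2 \bC^{\infty}$. Take $n=1$, and use the two corresponding variables.

Second, $W$ may contain two summands of degree two. Take $n=2$, and use the determinant or the Pfaffian of each summand.

Finally, $W$ may contain a summand of degree at least three. Then $\dim W(\bC^n)>n^2$ for $n$ large, so every $\SL_n$-orbit in $W(\bC^n)^*$ has codimension at least two. By Rosenlicht's theorem, the field of invariants has transcendence degree at least two. As $\SL_n$ is connected and has no non-trivial characters, this field is the fraction field of the ring of invariants \cite[\S\S 2.3, 3.2]{PV}. That ring is graded, and so contains two algebraically independent homogeneous elements.
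\end{proof}

\end{document}
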